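\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent\emph{Proof.} }{\hfill$\Box$\medskip}

\begin{document}

\title{Critical points of Lovelock black holes with nonlinear electrodynamics:\\
sharp bounds for every order and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $P$--$v$ criticality of spherical charged adS black holes in Lovelock gravity of any order $K$ and dimension $d$, with nonnegative couplings. The source is any electrodynamics whose electric field is an increasing concave function of the displacement, which includes the Born-Infeld, logarithmic and exponential models. We prove that the critical point of highest temperature obeys $P_c\ge\pi(2d-5)^2T_c^2/[16(d-3)^2]$, with equality only in the Einstein-Maxwell case. Hence the Lovelock and nonlinear corrections never cancel, which answers a question of Hendi, Panahiyan and Eslam Panah. We also prove that $T_c$ and $P_c$ decrease, and $v_c$ increases, with the nonlinearity parameter $\beta$. For binomial couplings, which include Gauss-Bonnet gravity and the usual third order model, we obtain the sharp bound $P_cv_c/T_c<(2d-5)/(4d-8)$ up to the maximal pressure. Finally, we show that the reported dependence of the critical values on the Lovelock parameter is a general law if and only if $d=2K+1$.
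\end{abstract}

\maketitle

\section{Introduction}

When a negative cosmological constant is read as a pressure, the mass of a black hole becomes an enthalpy \cite{Kastor}. The transition between small and large charged adS black holes \cite{Chamblin} then takes the form of a Van der Waals transition \cite{KM}. In $d$-dimensional Einstein-Maxwell theory its critical point satisfies, for every charge \cite{GKM},
\begin{equation}
\frac{P_c}{T_c^2}=\frac{\pi(2d-5)^2}{16(d-3)^2},\qquad
\frac{P_cv_c}{T_c}=\frac{2d-5}{4d-8},\qquad v=\frac{4r_+}{d-2}.
\label{EM}
\end{equation}

Both sectors of this theory have well known extensions. The Maxwell field can be replaced by a nonlinear electrodynamics (NED), such as the Born-Infeld (BI) \cite{BI}, logarithmic (LNEF) \cite{Soleng} or exponential (ENEF) \cite{Hendi} model. Einstein gravity can be replaced by Lovelock gravity \cite{Lovelock}, whose first cases are Gauss-Bonnet (GB) and third order Lovelock (TOL) gravity.

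The effect on criticality has mostly been studied model by model. With a Maxwell field, GB and TOL gravity were analyzed in Refs.~\cite{Cai,Frassino}, and multicritical points at higher order were found in Ref.~\cite{WuMann}. The critical points of neutral TOL black holes are known in closed form \cite{Xu,Belhaj}, and the BI case was treated numerically \cite{Mo,Belhaj}. For a general NED in four-dimensional Einstein gravity, Wang, Wu and Yang expanded the critical values in the nonlinear couplings \cite{Wang}. Their first order terms are the weak coupling form of the two bounds below in that special case.

The closest work is that of Hendi, Panahiyan and Eslam Panah \cite{HPE}. They computed critical values numerically for LNEF, in GB gravity with $d=5,7$ and in TOL gravity with $d=7$. They found that $T_c$ and $P_c$ fall, and $v_c$ rises, when one increases the Lovelock parameter, the Lovelock order or $\beta$. Since nonlinearity grows as $\beta$ decreases, the two corrections act in opposite directions, and the authors asked whether they can cancel.

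Here we show that they cannot. Equations (\ref{EM}) are extremal values, and the two corrections move the critical point away from them on the same side. We also prove the trend in $\beta$ for all orders and dimensions, and find exactly in which dimensions the trend in the Lovelock parameter is valid. None of the proofs uses an expansion in the couplings.

The next section collects the solutions and their equation of state. Section III contains the theorems and their proofs. Section IV compares them with the earlier numerical results, and Section V concludes.

\section{Solutions and thermodynamic quantities of Lovelock gravity}

Throughout, $n=d-2\ge2$, Newton's constant is one, and
\begin{equation}
ds^2=-g(r)dt^2+\frac{dr^2}{g(r)}+r^2d\Omega_n^2 .
\end{equation}

\subsection{Nonlinear electrodynamics}

For an electric field $E$ and a Lagrangian $\mathcal L(F_{\mu\nu}F^{\mu\nu})$, the displacement is $D=\frac14\,d\mathcal L(-2E^2)/dE$. Gauss's law gives $D=q/r^n$, and we take $q>0$. The energy density is $H/4\pi$, with $H=\int_0^DE\,dD$. We call the model \emph{admissible} if $E(D)$ is smooth on $D\geq0$ and
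\begin{equation}
E(0)=0,\qquad E'(0)=1,\qquad E'>0,\qquad E''\le0 .
\end{equation}
Maxwell theory, $E=D$, is admissible. In the normalization of Ref.~\cite{HPE}, and the usual one for BI,
\begin{equation}
D_{\rm LNEF}=\frac{E}{1-E^2/4\beta^2},\qquad
D_{\rm ENEF}=E\exp\frac{2E^2}{\beta^2},\qquad
D_{\rm BI}=\frac{E}{\sqrt{1-E^2/\beta^2}} .
\end{equation}
These are power series in $E$ with nonnegative coefficients. So all three models are admissible and have the form $E=\beta\mathcal E(D/\beta)$ with $\mathcal E$ strictly concave. We call any admissible family of this form \emph{BI type}.

A dot will denote $-r\,\partial/\partial r$ at fixed temperature, so that $\dot D=nD$. Put
\begin{equation}
u=\frac{4H}{n},\qquad \dot u=4DE,\qquad
\epsilon=2nu-\dot u=8H-4DE,\qquad
\sigma=\dot\epsilon=4n(DE-D^2E').
\end{equation}
On $[0,D]$ the graph of $E$ lies above its chord and below its tangent at $D$. Integration gives $DE/2\le H\le DE-D^2E'/2$. With $E'>0$ we obtain
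\begin{equation}
0\le n\epsilon\le\sigma<n\dot u .
\label{key}
\end{equation}
Either of the first two inequalities is an equality only if the model is exactly Maxwell on $[0,D]$.

\subsection{Lovelock gravity of arbitrary order}

We use the rescaled couplings of Ref.~\cite{Frassino}, with $\alpha_1=1$, $\alpha_k\ge0$, $\alpha_K>0$ and $d\ge2K+1$. Let $P=-\Lambda/8\pi$, $p=16\pi P/n$ and $\tau=4\pi T$. The field equations integrate in the standard way \cite{Frassino,HD} to
\begin{equation}
\sum_{k=1}^K\alpha_k\psi^k+\frac{p}{n+1}
=\frac1{r^{n+1}}\Big(m-\int_r^\infty u\,r^ndr\Big),\qquad
\psi=\frac{1-g}{r^2}.
\label{Wheeler}
\end{equation}
The mass and the entropy are
\begin{equation}
M=\frac{n\omega_nm}{16\pi},\qquad
S=\frac{n\omega_n}{4}\sum_k\frac{k\alpha_kr_+^{n+2-2k}}{n+2-2k},
\end{equation}
where $\omega_n$ is the volume of the unit sphere. From now on $r$ is the horizon radius and $t=\tau r$. Differentiating Eq.~(\ref{Wheeler}) and setting $g=0$, $g'=\tau$ gives the equation of state
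\begin{equation}
p(r,\tau)=\sum_k\frac{\alpha_k}{r^{2k}}\big[kt-(n+1-2k)\big]+u .
\label{eos}
\end{equation}
We will also use a combination that does not involve the electrodynamics,
\begin{equation}
Y=2np-\dot p-\epsilon
=\sum_k\frac{\alpha_k}{r^{2k}}\big[k(2n+1-2k)t-2(n-k)(n+1-2k)\big].
\label{Y}
\end{equation}

\subsection{GB, TOL and binomial couplings}

For $K\ge2$ and $\gamma>0$, the \emph{binomial} couplings are
\begin{equation}
\alpha_k=\frac1K\binom Kk\gamma^{k-1}.
\end{equation}
The case $K=2$ is GB gravity with $\gamma=2\alpha$, and $K=3$ is the TOL model of Ref.~\cite{HPE} with $\gamma=\alpha$. The family of general order was used in Ref.~\cite{Dolan}. Equation (\ref{Wheeler}) now gives $(1+\gamma\psi)^K\to1-P/P_{\max}$ at infinity, where
\begin{equation}
P_{\max}=\frac{n(n+1)}{16\pi K\gamma},\qquad p_{\max}=\frac{n+1}{K\gamma}.
\end{equation}
For $P>P_{\max}$ the solution meets the branch point $1+\gamma\psi=0$ outside the horizon. We therefore regard $P\le P_{\max}$ as the physical range, as is usual in GB gravity \cite{Frassino}. With
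\begin{equation}
z=\frac{\gamma}{r^2},\quad Z=(1+z)^{K-2},\quad \mu=2K-1,\quad N=n-\mu,\quad J=2n-1,\quad L=n+N,
\end{equation}
the sums in Eq.~(\ref{eos}) give
\begin{eqnarray}
r^2(p-p_{\max})&=&(1+z)Z\Big[t-\frac{n+1+Nz}{Kz}\Big]+r^2u,\label{eosB}\\
r^2\dot p&=&Z\big[(1+\mu z)t-2(n-1+Nz)\big]+r^2\dot u.\label{slopeB}
\end{eqnarray}
Note that $N=d-2K-1\ge0$ and $n\le L\le J-2$.

\section{Extended phase space and critical points}

We work at fixed charge with an admissible NED. By Eq.~(\ref{eos}),
\begin{equation}
\dot p=a\,(\tau-\tau_s),\qquad \tau_s=\frac{b-\dot u}{a},\qquad
a=\sum_k\frac{k(2k-1)\alpha_k}{r^{2k-1}},\qquad
b=\sum_k\frac{2k(n+1-2k)\alpha_k}{r^{2k}} .
\label{spin}
\end{equation}
Thus $\tau_s(r)/4\pi$ is the spinodal temperature. A \emph{critical point} is a solution of $\dot p=\ddot p=0$ with $T>0$, that is, a stationary point of $\tau_s$ with $\tau_s>0$. We call it \emph{regular} if $\tau_s''<0$, or equivalently $\partial_r^3p<0$, as for a Van der Waals fluid.

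There may be several critical points. We call one \emph{principal} if it is a global maximum of $\tau_s$. Its temperature is the lowest one at which the isotherm is monotonic. Since $\partial_r(M-T_cS)\propto r^n[p_c-p(r,\tau_c)]$, it minimizes the Gibbs free energy among the black holes. Its pressure is positive:
\begin{equation}
p_c=\int_{r_c}^\infty a\,(\tau_c-\tau_s)\,\frac{dr}{r}.
\label{pint}
\end{equation}

\begin{lemma}
A principal critical point exists if $d\ne2K+2$. For $d=2K+2$ it exists if $2qE(\infty)>K\alpha_K$, and it does not exist if $2qE(\infty)<K\alpha_K$.
\end{lemma}

\begin{pf}
At large $r$, $\tau_s\simeq2(n-1)/r$ is positive and tends to zero. As $r\to0$, $r^n\dot u\to4qE(\infty)\in(0,\infty]$. In the same limit $r^nb\to0$, unless $n=2K$, when $r^nb\to2K\alpha_K$. In the first two cases of the lemma $\tau_s$ is therefore negative near $r=0$, and it attains a positive maximum. In the last case it diverges like $1/r$.
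\end{pf}

Here $E(\infty)=2\beta$ for LNEF and $E(\infty)=\beta$ for BI, while it is infinite for ENEF and Maxwell theory.

\subsection{Effects of the nonlinearity and of the Lovelock order}

\begin{theorem}\label{comp}
Let two theories with the same $d$ and $q$ have principal critical points $(T_i,P_i,v_i)$, $i=1,2$. Then
\[
T_1>T_2,\qquad P_1>P_2,\qquad v_1<v_2
\]
in each of the following cases.

(a) The couplings $\alpha_k$ agree, and $E_2(D)-E_1(D)$ is positive and nondecreasing for $D>0$. This holds for a BI type family with $\beta_1<\beta_2\le\infty$.

(b) $d=2K+1\ge5$, and the theories differ only in that theory 2 has the larger $\alpha_K$. Theory 1 may have $\alpha_K=0$.
\end{theorem}

\begin{pf}
We compare the two maxima as in monotone comparative statics \cite{Topkis}. Since $n+1\ge2k$ for all $k$ and $n\ge2$, the function $r^na$ has a positive derivative.

(a) The difference $\delta=\tau_{s1}-\tau_{s2}=4q(E_2-E_1)/(r^na)$ satisfies $\delta>0$ and $\delta'<0$. From $\tau_1\ge\tau_{s1}(r_2)$ and $\tau_2\ge\tau_{s2}(r_1)$ we get
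\[
\delta(r_2)\le\tau_1-\tau_2\le\delta(r_1).
\]
So $\tau_1>\tau_2$ and $r_1\le r_2$. The case $r_1=r_2$ would give $\delta'=0$ there, and is excluded. The integrand in Eq.~(\ref{pint}) is nonnegative, so
\[
p_1-p_2\ge\int_{r_2}^\infty a\,[\tau_1-\tau_2-\delta(r)]\,\frac{dr}r>0 .
\]
For a BI type family, $\partial E/\partial D=\mathcal E'(D/\beta)$ increases strictly with $\beta$, which verifies the hypothesis.

(b) For $n=2K-1$ the function $b$ does not contain $\alpha_K$, and $a_2=a_1+c/r^n$ with $c>0$. Hence $\tau_{s1}=\lambda\tau_{s2}$, where $\lambda=a_2/a_1>1$ and $\lambda'<0$. As before, $\lambda(r_2)\le\tau_1/\tau_2\le\lambda(r_1)$, so $\tau_1>\tau_2$ and $r_1<r_2$. Finally, $p_1-p_2\ge\int_{r_2}^\infty a_1(\tau_1-\lambda\tau_2)\,dr/r>0$.
\end{pf}

The proof does not assume that the critical point is unique or regular. The theorem therefore remains true when the principal critical point jumps from one branch to another.

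\subsection{A lower bound on the critical pressure}

\begin{theorem}\label{bound}
For all nonnegative Lovelock couplings and every admissible NED, a principal critical point satisfies
\begin{equation}
P_c\ge\frac{\pi(2d-5)^2}{16(d-3)^2}\,T_c^2,\qquad
v_cT_c\le\frac{4(d-3)^2}{\pi(d-2)(2d-5)} .
\label{main}
\end{equation}
The second inequality holds at every critical point. In each of them, equality holds if and only if $K=1$ and $E=D$ for all $D\le q/r_c^n$.
\end{theorem}

\begin{pf}
At a critical point Eq.~(\ref{Y}) gives $\dot Y=-\sigma$, that is,
\begin{equation}
\sum_k\frac{\alpha_k}{r^{2k}}\,k(2k-1)(2n+1-2k)(t-t_k)=-\sigma\le0,\qquad
t_k=\frac{4(n-k)}{2n+1-2k}\cdot\frac{n+1-2k}{2k-1}.
\label{crit}
\end{equation}
Both factors of $t_k$ are nonnegative and decrease with $k$. Hence $t_c\le t_1=4(n-1)^2/(2n-1)$, with equality if and only if $K=1$ and $\sigma=0$. As $t=\pi nvT$, this is the second inequality.

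Now let the point be principal, and set $r_*=t_1/\tau_c\ge r_c$. On the critical isotherm $\dot p\ge0$ everywhere, and $\epsilon\ge0$. Therefore
\begin{equation}
2np_c\ge2np(r_*,\tau_c)=(\dot p+\epsilon+Y)\big|_{r_*}\ge Y(r_*,\tau_c).
\label{chain}
\end{equation}
At $t=t_1$ the $k$th bracket in Eq.~(\ref{Y}) is
\[
k(2n+1-2k)\Big[t_1-\frac{2k-1}{2k}\,t_k\Big]>0,
\]
and for $k=1$ it equals $2(n-1)^2$. Keeping only $k=1$, we find
\[
p_c\ge\frac{(n-1)^2}{nr_*^2}=\frac{(2n-1)^2}{16n(n-1)^2}\,\tau_c^2 ,
\]
which is the first inequality.

Equality forces $K=1$, $\epsilon(r_*)=0$, and $\tau_s=\tau_c$ on $[r_c,r_*]$. Then $\tau_s=2(n-1)/r-4q^2/r^{2n-1}$ for $r\ge r_*$, and $r_*$ is the stationary point of this function. That point has $\tau_s''<0$, so $r_c=r_*$. The converse is Eq.~(\ref{EM}).
\end{pf}

\subsection{The universal ratio}

We first need an estimate in the lowest dimension allowed by the order.

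\begin{lemma}\label{odd}
For binomial couplings and $d=2K+1$, put $y=nz$, $U=r^2\dot u/Z$ and $W=2(n-1)-U$. At every critical point
\begin{equation}
y<1,\qquad 0<U<2,\qquad \dot U=W\,\frac{1-y}{1+y},\qquad P_c<P_{\max}.
\end{equation}
\end{lemma}

\begin{pf}
Here $N=0$ and $\mu=n\ge3$, so Eq.~(\ref{slopeB}) gives $\tau_s=W/[r(1+y)]$. Thus $W>0$ at a critical point, and $\dot\tau_s=0$ is the stated formula for $\dot U$. The last inequality in (\ref{key}) means $\ddot u>n\dot u$, so
\[
\dot U>U\Big[n-2-\frac{(n-3)z}{1+z}\Big]>0 .
\]
Hence $y<1$ and $\dot U>U(n-2-y)$. Inserting the formula for $\dot U$ gives
\[
U\,[\,n-1+(n-4)y-y^2\,]<2(n-1)(1-y).
\]
The bracket is at least $(n-1)(1-y)$, so $U<2$. Finally, $(n+1)/(Kz)=2/z>2n$, $t<2(n-1)$ and $r^2u\le r^2\dot u/n<2Z/n$. Equation (\ref{eosB}) then gives $p_c<p_{\max}$.
\end{pf}

\begin{theorem}\label{ratio}
For binomial couplings of any order $K\ge2$, any $d\ge2K+1$ and any admissible NED, every critical point with $P_c\le P_{\max}$ satisfies
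\begin{equation}
\frac{P_cv_c}{T_c}<\frac{2d-5}{4d-8}.
\label{rat}
\end{equation}
In Einstein gravity the same holds at every critical point, unless $E=D$ for all $D\le q/r_c^n$, in which case equality holds.
\end{theorem}

\begin{pf}
Since $Pv/T=r^2p/t$, we must show that $R=(2n-1)t-4nr^2p$ is positive. For $K=1$, Eqs.~(\ref{Y}) and (\ref{crit}) give $R=r^2(\sigma-2\epsilon)$, and the claim follows from (\ref{key}).

Let $K\ge2$. By Eqs.~(\ref{eosB}) and (\ref{slopeB}),
\begin{equation}
Y=2np_{\max}-\frac{Zw}{r^2},\qquad
w=\frac{2n(1+z)(n+1+Nz)}{Kz}-2(n-1+Nz)-(J+Lz)t .
\label{w1}
\end{equation}
In the variable $\zeta=Lz/J$ this reads
\begin{equation}
w=(1+\zeta)\Big(\frac A\zeta+B-Jt\Big)+\eta,
\label{w2}
\end{equation}
where
\begin{equation}
A=\frac{2n(n+1)L}{KJ},\qquad B=\frac{N(L-1)J}{KL},\qquad
\eta=\frac{2n(K-1)}{K}\Big(\frac3J-\frac1L\Big).
\end{equation}
We have $\eta>0$ because $3L\ge3n>J$. Using $\dot\zeta=2\zeta$ and $\dot t=-t$,
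\begin{equation}
\dot w=\frac{2\zeta(w-\eta)}{1+\zeta}+(1+\zeta)\Big(Jt-\frac{2A}\zeta\Big).
\label{wdot}
\end{equation}

Put $e=r^2\epsilon/Z$ and $s=r^2\sigma/Z$, so that $s\ge ne\ge0$. At a critical point, the relations $2np=Y+\epsilon$ and $\dot Y=-\sigma$ become
\begin{equation}
2nr^2(p_{\max}-p)=Z(w-e),\qquad
s=\dot w+\Big[2+\frac{2(K-2)z}{1+z}\Big]w .
\label{two}
\end{equation}
Since $2nr^2p_{\max}=A/\zeta$, the first relation gives $R=Jt-2A/\zeta+2Z(w-e)$. Eliminating $Jt-2A/\zeta$ with Eq.~(\ref{wdot}) and the second relation, we obtain the identity
\begin{equation}
(1+\zeta)R=\frac{2\zeta\eta}{1+\zeta}+(s-he)+\big[2Z(1+\zeta)-h\big](w-e),
\qquad h=2+\frac{2(K-2)z}{1+z}+\frac{2\zeta}{1+\zeta}.
\label{identity}
\end{equation}

The first term is positive. The second is nonnegative provided that $h\le n$. For $N\ge1$ we have $h<2K\le n$. For $N=0$, Lemma~\ref{odd} gives $\zeta<z<1/n$, so $h<2+(n-1)/n<3\le n$.

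In the third term, $w\ge e$ is the condition $P_c\le P_{\max}$, by Eq.~(\ref{two}). Bernoulli's inequality gives $h\le2Z+2\zeta\le2Z(1+\zeta)$, so this term is nonnegative too. Hence $R>0$.
\end{pf}

The constant in (\ref{rat}) is optimal for every $K$ and $d$. Indeed, the Einstein-Maxwell critical point is regular, so it persists for small $\gamma$ and the ratio tends to its value.

\subsection{Effect of the Lovelock parameter}

A regular critical point depends smoothly on the couplings by the implicit function theorem. Derivatives below are taken at fixed charge and fixed NED.

\begin{theorem}\label{alpha}
Consider binomial couplings of order $K\ge2$.

(a) If $d=2K+1$, then for every admissible NED and at every regular critical point
\[
\frac{dT_c}{d\gamma}<0,\qquad\frac{dP_c}{d\gamma}<0,\qquad\frac{dv_c}{d\gamma}>0 .
\]

(b) If $d\ge2K+2$, there are regular critical points with $0<P_c<P_{\max}$ and $dP_c/d\gamma>0$. They occur in Maxwell theory and in every BI type family at large enough $\beta$.
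\end{theorem}

\begin{pf}
(a) We use the notation of Lemma~\ref{odd}. At fixed $r$,
\[
X=\gamma\,\partial_\gamma\ln\tau_s=\frac{(K-2)z}{1+z}\,\frac UW-\frac{y}{1+y}.
\]
At the critical point $W>2(n-2)$, so $(K-2)/W<1/4$. Therefore $X<z/2-y/2=-(K-1)z$. Since $\tau_s'=0$, we have $\gamma\,d\ln\tau_c/d\gamma=X<0$.

For the pressure, Eq.~(\ref{eos}) gives $r^2\gamma\,\partial_\gamma p\le(K-1)zZt$ and $r^2\tau\,\partial_\tau p=(1+z)Zt$. Thus
\[
r^2\gamma\,\frac{dp_c}{d\gamma}\le Zt\,[(K-1)z+(1+z)X]<0 .
\]

For the volume, $dr_c/d\gamma=-\partial_\gamma\tau_s'/\tau_s''$ has the sign of $-\dot X$. Lemma~\ref{odd} gives
\[
\dot X\le\frac{(K-2)z}{W}\Big[2U+2(n-1)\frac{1-y}{1+y}\Big]-\frac{2y}{(1+y)^2}
\le\frac{z}{(1+y)^2}\Big[4+\frac{n-1}2-2n\Big],
\]
which is negative for $n\ge3$.

(b) We first construct a critical point of Maxwell theory at $P=P_{\max}$. Here $\epsilon=0$, and Eqs.~(\ref{Y}), (\ref{w1}) and (\ref{w2}) give
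\begin{equation}
\partial_r\big[r^{2n}(p-p_{\max})\big]=-r^{2n-3}Zw,\qquad
w=\frac{1+\zeta}{\sqrt\zeta}\Big[f(\zeta)-\tau\sqrt{JL\gamma}\Big],\qquad
f=\frac A{\sqrt\zeta}+B\sqrt\zeta+\frac{\eta\sqrt\zeta}{1+\zeta}.
\label{triple}
\end{equation}
Since $N\ge1$, we have $B>0$. Also $A>B$, because $n(n+1)/J^2>1/4$ and $N/L<1/2$. Finally $A>\eta$, because $(n+1)L>3(K-1)$. The function
\[
k(\zeta)=2\zeta^{3/2}f'=B\zeta-A-\eta\,\frac{\zeta(\zeta-1)}{(1+\zeta)^2}
\]
is negative at $\zeta=A/B$ and positive for large $\zeta$. Take a zero with $\zeta>A/B$. At this zero
\[
\zeta k'=B\zeta-\eta\,\frac{\zeta(3\zeta-1)}{(1+\zeta)^3}>A-\eta>0,
\]
so it is a nondegenerate minimum of $f$. Choose $\tau=f/\sqrt{JL\gamma}$ there. Then $w$ has a double zero and is positive nearby.

The inequality $\zeta>A/B$ means $Nz>2n(n+1)L/[(L-1)J]$. Using $L\le J-2$, we get
\begin{equation}
Nz-n-1>(n+1)\frac{L+J}{(L-1)J}\ge\frac{2(n+1)(J-1)}{J(J-3)}>\frac{n+1}{n-1}.
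\label{zbig}
\end{equation}
In particular $z>1$. Solving $w=0$ for $t$ and inserting the result in Eq.~(\ref{eosB}), we see that $p=p_{\max}$ is equivalent to
\begin{equation}
(J+Lz)\,r^2u=\frac{(1+z)^K(Nz-n-1)}{Kz}.
\label{charge}
\end{equation}
The right side is positive, so this fixes a real charge. By Eq.~(\ref{triple}), $p-p_{\max}$ then has a triple zero with negative third derivative. This is a regular critical point.

Dimensional analysis gives $\gamma\,\partial_\gamma p_c+(n-1)q^2\partial_{q^2}p_c=-p_c$. From Eq.~(\ref{spin}),
\[
q^2\partial_{q^2}p_c=u-\frac{2nu}{a}\,\partial_\tau p=-u\,\frac{J+Lz}{1+\mu z}.
\]
Together with Eq.~(\ref{charge}) this yields
\[
Kzr^2\,\gamma\frac{dp_c}{d\gamma}=(n-1)(Nz-n-1)\frac{(1+z)^K}{1+\mu z}-(n+1).
\]
For $z>1$ we have $(1+z)^K\ge1+(2^K-1)z\ge1+\mu z$. So $dP_c/d\gamma>0$ by (\ref{zbig}).

A slight decrease of $\gamma$ lowers $P_c$ and raises $P_{\max}$, while the derivative stays positive. This proves the claim for Maxwell theory. For a BI type family, $\beta\mathcal E(D/\beta)\to D$ with two derivatives on compact sets as $\beta\to\infty$. The regular critical point and the strict inequalities therefore persist.
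\end{pf}

\section{Discussion of the results}

\emph{Cancellation.} The Einstein-Maxwell critical points, for all charges, fill the parabola in Eq.~(\ref{EM}). By Theorem~\ref{bound}, the principal critical point lies strictly above this parabola as soon as one Lovelock coupling is positive or the field is of BI type. No choice of the $\alpha_k$ and $\beta$ restores both $T_c$ and $P_c$, even if the charge is readjusted. This answers the question of Ref.~\cite{HPE} in the negative. By Theorem~\ref{comp}(a), at most one $\beta$ restores $T_c$ alone. At that $\beta$ the pressure is strictly higher and the volume strictly smaller than in Einstein-Maxwell theory.

\emph{Nonlinearity and order.} Theorem~\ref{comp}(a) proves the trend in $\beta$ found in Ref.~\cite{HPE}, and extends it to all orders, dimensions and BI type models. In particular Maxwell theory has the lowest $P_c$; the opposite ordering was read from plots in Ref.~\cite{Belhaj}. Theorem~\ref{comp}(b) proves the trend from Einstein to GB gravity in $d=5$, and from GB to TOL gravity in $d=7$.

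\emph{The tabulated values.} Reference~\cite{HPE} uses $r_+$ as the specific volume. In that convention (\ref{rat}) reads $P_cr_c/T_c<(2d-5)/16$, which is $0.3125$ for $d=5$ and $0.5625$ for $d=7$. The largest values in its tables are $0.298$ and $0.524$.

\emph{The Lovelock parameter.} Theorem~\ref{alpha}(a) covers two of the three cases of Ref.~\cite{HPE}, namely GB gravity in $d=5$ and TOL gravity in $d=7$. The third case, GB gravity in $d=7$, falls under part (b). For a Maxwell field it can be solved in terms of $x=\alpha/r_c^2$:
\begin{equation}
t_c=\frac{64+48x}{9+42x},\qquad
r_c^8=\frac{q^2(9+42x)}{2(1-3x+6x^2)},\qquad
r_c^4\,\frac{dp_c}{d\alpha}=\frac{2(84x^2+48x-101)}{(1+6x)(9+42x)} .
\end{equation}
The quantity $\alpha^4=x^4r_c^8$ increases strictly with $x$, so the critical point is unique. Its volume is maximal where $84x^2+36x=23$, and its pressure is minimal where $84x^2+48x=101$. For $q=1$ these points are $\alpha\approx0.72$ and $\alpha\approx1.43$. The data of Ref.~\cite{HPE} end at $\alpha=0.7$, just before the first turning point. Some exact values are
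\begin{center}
\begin{tabular}{ccccc}
\hline\hline
$x$ & $\quad0\quad$ & $\quad1\quad$ & $\quad3/2\quad$ & $\quad85/42\quad$\\ \hline
$P_c/P_{\max}$ & $0$ & $332/765$ & $2/3$ & $51/49$\\
$P_cv_c/T_c$ & $9/20$ & $83/280$ & $6/17$ & $9/20$\\ \hline
\end{tabular}
\end{center}
Thus $v_c$, $P_c$ and the ratio all reverse their trends within the physical range. The last column shows that the hypothesis $P_c\le P_{\max}$ in Theorem~\ref{ratio} is needed: the strict bound already fails at a pressure about four percent higher.

\section{Conclusions}

We have obtained bounds and comparison laws for the critical points of Lovelock black holes with NED, valid for every order and dimension. The electrodynamics enters only through the monotonicity and concavity of $E(D)$. Einstein-Maxwell theory minimizes $P_c/T_c^2$ among the principal critical points of all these theories. It also maximizes $P_cv_c/T_c$ in the physical range of the binomial family. Although the two corrections can shift $T_c$ and $P_c$ in opposite directions, they move these invariant ratios the same way, and so they cannot cancel. The dependence on $\beta$ is universal, whereas the reported dependence on the Lovelock parameter is a general law only for $d=2K+1$.

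Our results concern spherical horizons, fixed charge and nonnegative couplings, and they do not address dynamical stability. The pressure bound applies to the principal critical point only. It remains to determine the largest set of Lovelock couplings for which the ratio bound holds, and to decide when $T_c$ decreases with $\gamma$ throughout the physical range for $d\ge2K+2$.

\end{document}
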